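\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf Cosymmetries of all orders defined by Lax representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Balandin's formula for first order cosymmetries of chiral-type systems is extended from 3-dimensional Lie algebras to arbitrary ones. An irreducible Lax representation in a simple Lie algebra, with non-nilpotent leading coefficients, is shown to define a cyclic grading and cosymmetries of every order prime to the order of this grading. If the representation is also nondegenerate, all cosymmetries of positive order that do not contain the independent variables explicitly are found.
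\end{abstract}

\section{Introduction}

We study systems of chiral type \cite{DMM}, that is, hyperbolic systems
\begin{equation}\label{sys}
\Delta^\alpha\equiv U^\alpha_{xy}+G^\alpha_{\beta\gamma}(U)U^\beta_xU^\gamma_y+Q^\alpha(U)=0 .
\end{equation}
Greek indices take the values $1,\dots,n$, repeated ones are summed, and $P_{,\alpha}$ stands for $\partial P/\partial U^\alpha$. The point $U$ runs over a ball centred at the origin of $\mathbb R^n$. A function always means a smooth function of $U$ and finitely many derivatives of $U$, defined for all values of these derivatives and not containing $x,y$ explicitly. On solutions, the mixed derivatives are eliminated by means of \eqref{sys}. The $x$-order of a function is then the highest order of the derivatives $\partial_x^jU$ on which it depends.

Let $\ell$ be the linearization of \eqref{sys} and $\ell^*$ its formal adjoint. A set of functions $Y=\{Y_\alpha\}$ is a \emph{cosymmetry} if $\ell^*(Y)=0$ on solutions. It is the \emph{characteristic} of the conservation law $\rho\,dx+\sigma\,dy$ if
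$$Y_\alpha\Delta^\alpha=D_y\rho-D_x\sigma .$$
Every characteristic is a cosymmetry \cite{Olver}. The cosymmetries constructed below are characteristics, while the classification theorem holds for the wider notion.

Throughout the paper, \eqref{sys} has a Lax representation
\begin{equation}\label{lax}
D_y\widetilde A-D_x\widetilde B+[\widetilde A,\widetilde B]=S_\alpha\Delta^\alpha,\qquad S_\alpha=A_\alpha-B_\alpha,
\end{equation}
$$\widetilde A=A+\lambda M,\quad \widetilde B=B+\lambda^{-1}N,\quad A=A_\alpha U^\alpha_x,\quad B=B_\alpha U^\alpha_y .$$
Here $A_\alpha,B_\alpha,M,N$ are functions of $U$ with values in a real matrix Lie algebra $\fg$. Comparison of coefficients in \eqref{lax} gives
\begin{equation}\label{MN}
M_{,\alpha}=[B_\alpha,M],\qquad N_{,\alpha}=[A_\alpha,N],\qquad Q^\alpha S_\alpha=[M,N]
\end{equation}
and $A_{\alpha,\beta}-B_{\beta,\alpha}+[A_\alpha,B_\beta]=G^\gamma_{\alpha\beta}S_\gamma$. The last relation has two equivalent forms:
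\begin{align}
S_{\alpha,\beta}-G^\gamma_{\alpha\beta}S_\gamma-[B_\beta,S_\alpha]&=F_{\alpha\beta}:=B_{\beta,\alpha}-B_{\alpha,\beta}-[B_\alpha,B_\beta],\label{SB}\\
S_{\beta,\alpha}-G^\gamma_{\alpha\beta}S_\gamma-[A_\alpha,S_\beta]&=\bar F_{\alpha\beta}:=A_{\beta,\alpha}-A_{\alpha,\beta}-[A_\alpha,A_\beta].\label{SA}
\end{align}
The compatibility conditions of \eqref{MN} are $[F_{\alpha\beta},M]=[\bar F_{\alpha\beta},N]=0$.

Let $f$ be a symmetric ad-invariant $p$-form on $\fg$. Balandin \cite{Bal1} showed that $f(S_\alpha,M,\dots,M)$ is a cosymmetry of order zero. In \cite{Bal} he proved that
\begin{equation}\label{old}
Y_\alpha=f([S_\alpha,M],[S_\beta,M],M,\dots,M)\,U^\beta_x
\end{equation}
is a cosymmetry if $Q=0$ or $\dim\fg=3$. He also showed that this fails for $\fg=sl(3)$, and asked for formulas for cosymmetries of higher orders. His later papers \cite{Bal2,Bal3} use covariantly constant tensors and pointwise cosymmetries to obtain necessary conditions for the existence of a Lax representation.

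Series of conservation laws are usually produced by formal diagonalization of the Lax operator \cite{DS,Wil}. For particular systems \eqref{sys}, such series were derived in \cite{DMM}. This procedure alone does not tell which of the laws are nontrivial, or whether others exist. For the affine Toda equations, Feigin and Frenkel \cite{FF1} found all polynomial local integrals of motion by identifying the space of jets with a homogeneous space. Their approach was carried over to the Maxwell--Bloch and AKNS-type equations \cite{ABF,FF2} and to a class of $W$-algebras \cite{Nak}. Toda equations of rank one are treated by another method in \cite{Fox}. In these works a grading of the Lie algebra is given in advance, and the centralizer of $M$ is abelian.

In this paper we make neither assumption. Theorem 1 extends the result of \cite{Bal} to every Lie algebra. Theorem 2 shows that, for simple $\fg$, the Lax representation itself forces a cyclic grading. Theorem 3 applies the diagonalization of \cite{DS} to this grading and gives cosymmetries of exactly known orders. The main result, Theorem 4, states that in the nondegenerate case there are no other cosymmetries of positive order. In that case we also find exactly when \eqref{old} is a cosymmetry (Corollary 2).

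\textbf{Remark 1}. Gauge transformations by functions of $U$, with values in the connected group of $\fg$, act on $M,N,S_\alpha$ by conjugation. We use the radial gauge $U^\alpha B_\alpha=0$, which is obtained by parallel transport along rays. In this gauge $M$ is constant and
\begin{equation}\label{rad}
B_\beta(U)=\int_0^1tU^\alpha F_{\alpha\beta}(tU)\,dt .
\end{equation}
Let $\fh$ be the subalgebra generated by all the values $B_\alpha(U)$. It commutes with $M$ and contains all $F_{\alpha\beta}(U)$.

A family of subspaces of $\fg$ depending on $U$ is called \emph{$B$-parallel} if it is preserved by the parallel transport of the connection $\partial/\partial U^\alpha-\ad B_\alpha$. We define $A$-parallel families in the same way. In the radial gauge, the $B$-parallel families are exactly the constant $\fh$-invariant subspaces.

\textbf{Remark 2}. The substitution
$$x\leftrightarrow y,\quad \lambda\to\lambda^{-1},\quad A_\alpha\leftrightarrow B_\alpha,\quad M\leftrightarrow N,\quad G^\gamma_{\alpha\beta}\to G^\gamma_{\beta\alpha}$$
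preserves the form of \eqref{sys} and \eqref{lax}. Each statement therefore has a \emph{mirror} statement. Mirror objects are marked with a bar.

\section{Main theorems}

Put $J=\ad M$ and consider the Fitting decomposition
$$\fg=\fl\oplus\fm,\qquad \fl=\ker J^{\dim\fg},\qquad \fm=\operatorname{im}J^{\dim\fg}.$$
The components of $X\in\fg$ are written $X^\fl$ and $X^\fm$. We have $[\fl,\fl]\subset\fl$, $[\fl,\fm]\subset\fm$, $\fh\subset\fl$, and $J$ is invertible on $\fm$. If $M$ is semisimple, then $\fl$ is its centralizer. The Killing form is denoted by $(\,,)$; the spaces $\fl$ and $\fm$ are orthogonal with respect to it.

\begin{theorem}
Let $\fg$ be an arbitrary Lie algebra and $f$ a symmetric ad-invariant $p$-form on it, $p\ge2$. Let a polynomial $\mu$ and a constant $c$ satisfy $J^2\mu(J)=cJ$. Put
$$K_{\alpha\beta}=\tfrac12f\big([\mu(J)S_\alpha,S_\beta]+[\mu(J)S_\beta,S_\alpha],M,\dots,M\big).$$
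Then $K_{\alpha\beta}U^\beta_x$ is the characteristic of the conservation law
$$\tfrac12K_{\alpha\beta}U^\alpha_xU^\beta_x\,dx+c\,f(N,M,\dots,M)\,dy .$$
\end{theorem}

\textbf{Proof}. Let $\xi(X)=f(X,M,\dots,M)$ and
$$\kappa(X,X')=\tfrac12\,\xi\big([\mu(J)X,X']+[\mu(J)X',X]\big).$$
Since $f$ is invariant, $\xi$ vanishes on $[\ker J,\fg]$. Hence the form $\kappa$ is $\ker J$-invariant and $\kappa(\ker J,\fg)=0$. Moreover, $\xi([JX,X'])=-\xi([X,JX'])$ and $J\mu(J)X-cX\in\ker J$, so that
$$\kappa(JX,X')=\tfrac12\,\xi\big([J\mu(J)X,X']-[J\mu(J)X',X]\big)=c\,\xi([X,X']).$$
Apply $\kappa(\cdot,A)$ to the equality $S_\alpha\Delta^\alpha=D_yA-D_xB+[A,B]+JN$. The second and third terms give zero, because $B\in\ker J$. Since $D_xN=[A,N]$, we get
$$\kappa(S_\alpha,A)\Delta^\alpha=\tfrac12D_y\kappa(A,A)-c\,D_x\xi(N),$$
as required.

\medskip
\textbf{Remark 3}. A suitable pair $\mu,c$ always exists, since the minimal polynomial of $J$ has the form $t^2\mu(t)-ct$. With this choice, for semisimple $M$ and the Killing form, $c\ne0$ and $K_{\alpha\beta}=c\,(S^\fm_\alpha,S^\fm_\beta)$.

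If $\dim\fg=3$, the Cayley--Hamilton theorem allows us to take $\mu(t)=t-\operatorname{tr}J$. The constant term of $\mu$ does not contribute to $K$, and invariance of $f$ gives
\begin{equation}\label{inv}
f([JX,X'],M,\dots,M)=(1-p)f([X,M],[X',M],M,\dots,M).
\end{equation}
Thus Theorem 1 contains Theorem 2 of \cite{Bal}.

\medskip
The passage to higher orders rests on two lemmas. The first is the usual construction of a graded Lie algebra from its local part (cf. \cite{Kac}).

\begin{lemma}
Let subspaces $W,V$ and an element $M$ of a Lie algebra satisfy
\begin{equation}\label{loc}
[W,V]\subset V,\qquad [M,V]\subset W .
\end{equation}
Let $L_0$ be the subalgebra generated by $W$, let $L_1$ be the $L_0$-module generated by $M$, and put $L_{-1}=V$, $L_{\pm(j+1)}=[L_{\pm1},L_{\pm j}]$ for $j\ge1$. Then $[L_i,L_j]\subset L_{i+j}$ for all $i,j\in\mathbb Z$.
\end{lemma}

\textbf{Proof}. The space $V$ is an $L_0$-module. The elements $X$ with $[X,V]\subset L_0$ form an $L_0$-module containing $M$, so $[L_1,L_{-1}]\subset L_0$. The Jacobi identity and induction on $|j|$ prove the assertion for $|i|\le1$. Induction on $|i|$ gives the rest.

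\medskip
Denote by $\Sigma=\Sigma(U)$ the linear span of $S_1(U),\dots,S_n(U)$.

\begin{lemma}
The space $W=\Sigma+\fh$ is independent of $U$ and $\fh$-invariant. Let $V$ be the $\fh$-module generated by all the values $N(U)$. Then \eqref{loc} holds, and every $A$-parallel family containing $M$ contains $L_1$.
\end{lemma}

\textbf{Proof}. By \eqref{SB}, the map $\eta\mapsto\eta^\alpha S_\alpha$ is a parallel map from the tangent bundle, with the connection $G^\gamma_{\alpha\beta}$, to $\fg/\fh$. Hence the family $W$ is $B$-parallel, which is the first assertion.

At each point, $W$ is spanned by $\fh$ and the $A_\alpha(U)$. So \eqref{MN} shows that $v=N(U)$ satisfies $[W,v]\subset V$ and $[M,v]\in W$. The vectors $v$ with these two properties form an $\fh$-module. This proves \eqref{loc}.

In particular, the smallest $B$-parallel family containing $N$ is invariant under $\ad\Sigma$. This statement does not depend on the gauge. By its mirror, the smallest $A$-parallel family $V'$ containing $M$ is invariant under $\ad\Sigma$. Since $B_\alpha=A_\alpha-S_\alpha$, the family $V'$ is also $B$-parallel. Thus it is constant and $W$-invariant, and $V'\supset L_1$.

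\medskip
From now on $\fg$ is \emph{simple}, by which we mean that $\fg_{\mathbb C}$ is simple. The Lax representation is called \emph{irreducible} if no gauge transformation takes it into a proper subalgebra. For this it is enough that $M,N,S_1,\dots,S_n$ generate $\fg$ at one point.

\begin{theorem}
Let the Lax representation be irreducible, and let neither $\ad M$ nor $\ad N$ be nilpotent. Then there is a grading $\fg=\bigoplus_{j\in\mathbb Z/h}\fg_j$ such that the spaces defined by Lemmas 1 and 2 satisfy $L_j=\fg_j$ for all $j\in\mathbb Z$. In particular,
$$M\in\fg_1,\qquad N\in\fg_{-1},\qquad A_\alpha,B_\alpha\in\fg_0,$$
and each of $\fg_1,\fg_{-1}$ generates $\fg$. The vectors $S^\fm_\alpha$ span $\fm\cap\fg_0$, and
\begin{equation}\label{h}
h=\frac{\dim\fm}{\operatorname{rank}(S^\fm_1,\dots,S^\fm_n)} .
\end{equation}
\end{theorem}

\textbf{Proof}. By irreducibility, $\sum L_j=\fg$. Let $P_d$ be the complex span of the products $\ad X_1\cdots\ad X_r$ with $X_i\in L_{j_i}$ and $j_1+\dots+j_r=d$. By Burnside's theorem, $\sum P_d=\operatorname{End}\fg_{\mathbb C}$. The spaces $\sum_{d\ge s}P_d$, $s\ge1$, decrease and contain $J^s\neq0$. Their intersection is therefore a nonzero two-sided ideal. Hence $\sum_{d\ge1}P_d=\operatorname{End}\fg_{\mathbb C}$.

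A complex matrix algebra has a multilinear central polynomial, that is, one whose values are scalar and not all zero \cite{For}. Evaluating it on elements of the spaces $P_d$, $d\geq 1$, we find that $\mathrm{id}\in P_d$ for some $d>0$. Thus $L_j\subset L_{j+d}$ for all $j$. The same argument with $N$ gives $L_j\subset L_{j-d'}$ for some $d'>0$. So the sequence $L_j$ has the period $e=dd'$.

Consider the Lie algebra $L=\bigoplus_{j\in\mathbb Z/e}L_j\otimes\mathbb C$, where the sum is external. For $\omega^e=1$, the formula $\pi_\omega(\{X_j\})=\sum\omega^jX_j$ defines an epimorphism $L\to\fg_{\mathbb C}$. The numbers $\omega$ with $\ker\pi_\omega=\ker\pi_1$ form a group. Let $h$ be its order and $\omega_0$ its generator. Then $\pi_{\omega_0}=\theta\pi_1$, where $\theta$ is an automorphism of $\fg_{\mathbb C}$ acting on $L_j$ as multiplication by $\omega_0^j$.

There are $e/h$ distinct ideals $\ker\pi_\omega$, and each has a simple quotient. Hence $L$ maps onto the direct sum of $e/h$ copies of $\fg_{\mathbb C}$, and
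$$\sum_{j=0}^{e-1}\dim L_j\ \ge\ \frac eh\dim\fg=\sum_{j=0}^{e-1}\dim_{\mathbb C}\ker(\theta-\omega_0^j).$$
It follows that $L_j\otimes\mathbb C=\ker(\theta-\omega_0^j)$ for every $j$. This gives the grading.

The subspaces $\fl$ and $\fm$ are graded, and $J$ maps each component $\fm_j$ bijectively onto $\fm_{j+1}$. Also $\fm_0\subset[M,\fg_{-1}]\subset\Sigma+\fh$. So the $S^\fm_\alpha$ span $\fm_0$, and \eqref{h} follows.

\medskip
We now use the transformation of Drinfeld and Sokolov \cite{DS}. There are unique series
$$T=\sum_{j\ge1}T_j\lambda^{-j},\quad T_j\in\fm_{-j},\qquad H=\sum_{j\ge0}H_j\lambda^{-j},\quad H_j\in\fl_{-j},$$
such that
\begin{equation}\label{DS}
e^{\ad T}(D_x-\widetilde A)=D_x-\lambda M-H .
\end{equation}
Indeed, \eqref{DS} means that $H_0+JT_1=A$ and $H_j+JT_{j+1}=D_xT_j+\Phi_j$ for $j\ge1$. Here $\Phi_j$ is a Lie polynomial in $M$, $A$, $T_1,\dots,T_j$ and $D_xT_1,\dots,D_xT_{j-1}$.

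Give $\partial_x^jU$ the weight $j$ and $\partial_y^jU$ the weight $-j$. Then $T_j$ is a polynomial of weight $j$ in the $x$-derivatives, and
\begin{equation}\label{T}
T_j=J^{-j}S^\fm_\beta\,\partial_x^jU^\beta+\dots,
\end{equation}
where dots denote terms of lower $x$-order. Define $C=\sum_{j\ge0}C_j\lambda^{-j}$ by $e^{\ad T}(D_y-\widetilde B)=D_y-C$, so that $C_0=B$.

For $k\ge1$, let $\fc_k$ be the space of those $\zeta\in\fl_k$ which commute with
$$M,\qquad \fh,\qquad \text{all } A^\fl_\alpha(U),\qquad \fl_{-j}\quad(0<j<k).$$
Let $\fz$ be the centre of $\fl$ and $\fz_k=\fz\cap\fg_k$. Then $\fc_k\supset\fz_k$, with equality if $k>h$ or if $\fl$ is abelian.

\begin{theorem}
Under the assumptions of Theorem 2, let $k\geq1$ and $\zeta\in\fc_k$. Then
\begin{equation}\label{Y}
Y^{k,\zeta}_\alpha=\sum_{r=1}^k\frac1{r!}\sum_{j_1+\dots+j_r=k}\big(\zeta,\ \ad T_{j_1}\cdots\ad T_{j_r}\,S_\alpha\big)
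\end{equation}
is the characteristic of the conservation law $(\zeta,H_k)dx+(\zeta,C_k)dy$. If $\zeta\ne0$, its $x$-order is exactly $k$.
\end{theorem}

\textbf{Proof}. Applying $e^{\ad T}$ to \eqref{lax}, we obtain
\begin{equation}\label{HC}
D_yH-D_xC+[\lambda M+H,C]=e^{\ad T}S_\alpha\,\Delta^\alpha .
\end{equation}
The coefficient of $\lambda^{-k}$ in the commutator is $[M,C_{k+1}]+\sum_{i=0}^k[H_i,C_{k-i}]$. It is orthogonal to $\zeta$, since $\zeta$ commutes with $M,H_0,\dots,H_{k-1}$ and $C_0$. This proves the first assertion.

By \eqref{T},
\begin{equation}\label{lead}
Y^{k,\zeta}_\alpha=\big([\zeta,J^{-k}S^\fm_\beta],S^\fm_\alpha\big)\,\partial_x^kU^\beta+\dots
\end{equation}
The $S^\fm_\alpha$ span $\fm_0$, on which the Killing form is nondegenerate. So the leading term vanishes only if $[\zeta,\fm_{-k}]=0$. Since $\ad\zeta$ commutes with $J$, this implies $[\zeta,\fm]=0$. But $\fm+[\fm,\fm]$ is a nonzero ideal, so it equals $\fg$, and $\zeta=0$.

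\begin{corollary}
Under the assumptions of Theorem 2, the system has a characteristic of $x$-order $k$ for every $k\geq1$ prime to $h$. If $\fg$ is compact, then $h\le2$, so all odd orders occur.
\end{corollary}

\textbf{Proof}. The algebra $\fl$ is the centralizer of the semisimple part $M_s\ne0$ of $M$. Thus $\fz_{\mathbb C}$ is an intersection of root hyperplanes in a Cartan subalgebra. Its elements $X$ for which $\ad X$ has rational eigenvalues form a $\theta$-invariant rational structure. Hence the characteristic polynomial of $\theta$ on $\fz_{\mathbb C}$ has rational coefficients. It has the root $\omega_0$, because $\theta M_s=\omega_0M_s$. Therefore all primitive $h$-th roots of unity are its roots, and $\fz_k\ne0$ for $k$ prime to $h$. If $\fg$ is compact, then $(\fg_1,\fg_1)\ne0$, so $h$ divides $2$.

\medskip
We call the Lax representation \emph{nondegenerate} if $M$ and $N$ are semisimple and each of the two sets of $n$ vectors $\{[S_\alpha,M]\}$, $\{[S_\alpha,N]\}$ is linearly independent. By \eqref{MN}--\eqref{SA}, it suffices to check this at one point. The elements $M,N$ need not be regular. In this case $h$ is the dimension of the adjoint orbit of $M$ divided by $n$.

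\begin{theorem}
Let system \eqref{sys} have an irreducible nondegenerate Lax representation \eqref{lax} in a simple Lie algebra. Then every cosymmetry is, in a unique way, a finite sum
$$Y=Y^0+\sum_{k\ge1}Y^{k,\zeta_k}+\sum_{k\ge1}\bar Y^{k,\bar\zeta_k},\qquad \zeta_k\in\fc_k,\quad\bar\zeta_k\in\bar\fc_k,$$
where $Y^0$ is a cosymmetry depending only on $U$. In particular, $Y-Y^0$ is the characteristic of a conservation law, is polynomial in the derivatives, and contains no products of $x$-derivatives with $y$-derivatives.
\end{theorem}

The proof occupies the Appendix.

\begin{corollary}
Under the assumptions of Theorem 4, define $z\in\fg$ by $(z,X)=f(X,M,\dots,M)$, and let $z_{-1}$ be its component in $\fg_{-1}$. The set \eqref{old} is a cosymmetry if and only if $\ad z_{-1}\circ J^2$ is a derivation of $\fg$.

For the Killing form, \eqref{old} is a nonzero cosymmetry if and only if $h\le2$ and $[\fm,\fm]\subset\fl$. The last condition means that $(\fg,\fl)$ is a symmetric pair.
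\end{corollary}

\textbf{Proof}. Invariance of $f$ gives $z\in\fz$. By \eqref{inv}, the set \eqref{old} is a nonzero constant times $([z_{-1},JS^\fm_\beta],S^\fm_\alpha)U^\beta_x$. By Theorem 4 and \eqref{lead}, it is a cosymmetry if and only if $\ad z_{-1}\circ J^2=\ad\zeta$ on $\fm_{-1}$ for some $\zeta\in\fc_1$.

Suppose this equality holds. Both sides commute with $J$, so it holds on $\fm$. The left side commutes with $\ad\fl$, so $[\zeta,\fl]$ centralizes $\fm$ and therefore vanishes. Thus the equality holds on all of $\fg$. Conversely, if $\ad z_{-1}\circ J^2$ is a derivation, it equals $\ad\zeta$ with $\zeta\in\fz_1$.

For the Killing form, $z=M$. If $h>2$, then $z_{-1}=0$ and \eqref{old} vanishes. If $h\le2$, the operator is $J^3\neq0$. Evaluate it on brackets of eigenvectors of $J$ with eigenvalues $s,t$. Since $(s+t)^3-s^3-t^3=3st(s+t)$, it is a derivation exactly when $[\fm,\fm]\subset\fl$.

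\medskip
\textbf{Remark 4}. Suppose that $g_{\alpha\beta}(U)\Delta^\beta$ are Euler--Lagrange expressions and $\det g\ne0$. Then $g\ell=\ell^*g$ on solutions, so $\eta\mapsto g\eta$ is a bijection between symmetries and cosymmetries. For such systems, Theorem 4 also describes all higher symmetries that do not contain $x,y$ explicitly.

\medskip
\textbf{Example 1}. The counterexample to \eqref{old} in \cite{Bal} is the following variational system from \cite{DMM}:
\begin{gather*}
U^1_{xy}=aU^2e^{2U^1}-bU^3e^{-2U^1},\\
U^2_{xy}=\psi U^3U^2_xU^2_y+b\psi^{-1}e^{-2U^1},\qquad
U^3_{xy}=\psi U^2U^3_xU^3_y+a\psi^{-1}e^{2U^1},
\end{gather*}
where $\psi=(U^2U^3+c)^{-1}$. Let $abc\ne0$. For the $sl(3)$-valued representation of the form \eqref{lax} written in \cite[Example 1]{Bal}, the values at $U=0$ are
$$M=aE_{23}+bE_{32},\qquad N=E_{12}-cE_{21},$$
$$S_1=\tfrac23\operatorname{diag}(1,-2,1),\qquad S_2=E_{31},\qquad S_3=c^{-1}E_{13},$$
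where $E_{ij}$ are the matrix units. The elements $M,N$ are regular semisimple, and
$$\{[S_\alpha,M]\}=\{2bE_{32}-2aE_{23},\ -aE_{21},\ bc^{-1}E_{12}\},$$
$$\{[S_\alpha,N]\}=\{2E_{12}+2cE_{21},\ E_{32},\ E_{23}\}.$$
Hence the representation is irreducible and nondegenerate, with $h=6/3=2$.

The algebra $\fg_0$ contains $S_1,S_2,S_3$ and $[S_2,S_3]$, so $\fl_0\ne0$. As $M\in\fl_1$ and $\dim\fl=2$, we get $\dim\fc_k=1$ for all $k$. In the same way $\dim\bar\fc_k=1$. Thus, up to a factor, the system has exactly one cosymmetry and one symmetry of each weight $k\ne0$.

The cosymmetry of weight 1 is $\operatorname{tr}(S^\fm_\alpha S^\fm_\beta)U^\beta_x$. A Cartan subalgebra of $sl(3)$ is not a symmetric subalgebra, so Corollary 2 explains the failure of \eqref{old}.

\medskip
\textbf{Example 2}. The spaces $\fc_k$ can be larger than $\fz_k$. Let $M\ne0$ be a constant semisimple element of a simple algebra $\fg$. Let $N(U)$ be a local parametrization of its adjoint orbit with $N(0)=M$. On a small ball, the equations $N_{,\alpha}=[A_\alpha,N]$ define a basis $A_\alpha(U)$ of $\fm$. Put $B_\alpha=0$. The $\fm$-valued equation of Maxwell--Bloch type
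$$D_yA+[M,N]=0$$
is then a system \eqref{sys} with an irreducible nondegenerate Lax representation. Here $h=1$ and $\fh=0$, so $\fc_1=\fl$ and $\fc_k=\fz$ for $k\ge2$. For the orbit $\mathbb{CP}^r\subset su(r+1)$, there are exactly $r^2$ independent cosymmetries of weight 1 and one of each weight $k\ge2$.

\medskip
\textbf{Example 3}. Nondegeneracy cannot be omitted from Theorem 4. The system
\begin{gather*}
\Delta^1=U^1_{xy}+U^3_xU^1_y\cot U^3-\frac{U^2_xU^3_y}{\sin U^3},\qquad
\Delta^2=U^2_{xy}+U^2_xU^3_y\cot U^3-\frac{U^3_xU^1_y}{\sin U^3},\\
\Delta^3=U^3_{xy}+(U^2_xU^1_y-1)\sin U^3
\end{gather*}
has, after a rescaling of $\lambda$, an $so(3)$-valued Lax representation with $\Sigma=so(3)$ \cite[Example 4]{Bal}. This representation is irreducible but degenerate. For $w=U^1_x+U^2_x\cos U^3$ we have $D_yw=\Delta^1+\Delta^2\cos U^3$. So $\phi(w)\,(1,\cos U^3,0)$ is a characteristic for every function $\phi$, and the space of first order cosymmetries is infinite-dimensional.

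\section{Conclusion}

The formula of \cite{Bal} for first order cosymmetries has been extended to all Lie algebras, and \eqref{Y} gives the formulas of higher order asked for there. For irreducible nondegenerate Lax representations in simple Lie algebras, these formulas and their mirrors exhaust the cosymmetries modulo those of order zero.

We have not classified cosymmetries of order zero, cosymmetries containing $x,y$ explicitly, or those of degenerate representations. By Example 3, the answer in the last case has to involve the integrals of the system.

\section{Appendix}

This section contains the proof of Theorem 4. All equalities are considered on solutions. Two consequences of Theorem 2 will be used repeatedly.
\begin{itemize}
\item[(a)] An $\fh$-invariant subspace containing all $N(U)$ contains $\fg_{-1}$. An $A$-parallel family containing $M$ contains $\fg_1$.
\item[(b)] An element commuting with $\fg_1$, or with $\fg_{-1}$, is zero.
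\end{itemize}

\textbf{Step 1. Coordinates}. By nondegeneracy, the $S^\fm_\alpha$ form a basis of $\fm_0$. Since $\fm_0\subset W$, a count of dimensions gives
\begin{equation}\label{W}
W=\Sigma\oplus\fh=\fm_0\oplus\fh .
\end{equation}
Thus $A=q_1+s$ with $q_1\in\fm_0$ and $s\in\fh$. Put $q_{j+1}=(D_x-\ad s)q_j$. The vector $q_j=S^\fm_\alpha\partial_x^jU^\alpha+\dots$ lies in $\fm_0$ and has weight $j$. We use $q_1,q_2,\dots$ as coordinates in place of the $x$-derivatives.

Let $D^A=D_x-\ad A$ and $D^B=D_y-\ad B$. By \eqref{lax},
\begin{equation}\label{com}
D^AN=0,\qquad D^BM=0,\qquad [D^A,D^B]=-\ad[M,N].
\end{equation}
Consider the part of \eqref{lax} free of $\lambda$. Its $\fl$-component says that $D^B$ commutes with $D_x-\ad s$. Its $\fm$-component is $D^Bq_1=-JN$. Hence
$$D^Bq_j=-J(D_x-\ad s)^{j-1}N .$$
As $(D_x-\ad s)N=[q_1,N]$, the right side is a Lie polynomial in $M,N,q_1,\dots,q_{j-1}$, linear in $N$ and of weight $j-1$. Replace $N$ in it by $v\in\fg_{-1}$ and call the result $Z_vq_j$. This defines a vector field $Z_v$ in the variables $q_j$, which lowers the weight by one.

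For $u\in\fh$, let $\hat u$ be the vector field with $\hat uq_j=[u,q_j]$. Then $[\hat u,Z_v]=-Z_{[u,v]}$. For a function $R(U,q)$ with values in $\fg$, or in any finite-dimensional $\fh$-module, we have
\begin{equation}\label{DB}
D^BR=U^\beta_yR_{;\beta}+Z_NR,\qquad R_{;\beta}:=R_{,\beta}+\hat B_\beta R-B_\beta\cdot R .
\end{equation}
Call $R$ \emph{equivariant} if it is independent of $U$ and $\hat uR=u\cdot R$ for all $u\in\fh$. This is equivalent to $R_{;\beta}=0$, as one sees by contracting with $U^\beta$ and using $U^\beta B_\beta=0$.

Let $\partial$ be the vector field with $\partial q_j=q_{j+1}$. For a polynomial $R$ in the $q_j$ with coefficients depending on $U$, let $R^{(d)}$ be its part of ordinary degree $d$. On such polynomials, $D_x$ and $D^A$ differ from $\partial$ by operators raising the degree by one. If $R$ is equivariant, then so is $D^AR=\partial R-[q_1,R]$.

The operator $\partial$ is injective on polynomials without constant term and commutes with $GL(\fm_0)$. Polynomial representations of this group are completely reducible. So there is a linear operator $\iota$ on these polynomials such that
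$$\iota\partial=\mathrm{id},$$
and $\iota$ preserves the degree, lowers the weight by one and commutes with $GL(\fm_0)$. We apply it componentwise, treating $U$ as a parameter. It preserves equivariance.

\medskip
\textbf{Step 2. The fields $Z_v$}. The idea of this step, that a nilpotent part of the loop algebra acts transitively on jets, is due to Feigin and Frenkel \cite{FF1}. A sequence of $\fg$-valued functions $R_0,\dots,R_i$ of $q$ is called a \emph{chain} if $R_0$ is constant and $Z_vR_j=[v,R_{j-1}]$ for all $v\in\fg_{-1}$ and $1\le j\le i$.

\begin{lemma}
For $i\ge1$ and $u\in\fg_{-i}$, the Lie algebra generated by the $Z_v$ contains a field $Z$ such that
$$Zq_j=0\quad(j<i),\qquad Zq_i=-J^iu,\qquad ZR_i=[u,R_0]\ \text{ for every chain}.$$
Every function $\Theta$ with values in a finite-dimensional $\fh$-module which satisfies $D_y\Theta=B\cdot\Theta$ is constant.
\end{lemma}

\textbf{Proof}. Since $\fg_{-i}=L_{-i}$, we may assume that $u=(-1)^{i-1}[v_1,[v_2,\dots,v_i]]$ with $v_j\in\fg_{-1}$. Put $Z=[Z_{v_1},[Z_{v_2},\dots,Z_{v_i}]]$. This field lowers the weight by $i$, so $Zq_j=0$ for $j<i$. Induction on $i$ gives $ZR_j=[u,R_{j-i}]$ for all members of a chain with $j\geq i$.

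The $\fm$-component of \eqref{HC} is $\lambda JC^\fm=D_xC^\fm-[H,C^\fm]$, whence $C^\fm=0$. So $C$ commutes with $M$, and the series $e^{-\ad T}M=\sum M_j\lambda^{-j}$ satisfies $D^BM_j=[N,M_{j-1}]$. By \eqref{DB} the $M_j$ are equivariant, and by (a) they form a chain with $M_0=M$. By \eqref{T}, $M_i=J^{1-i}q_i+\dots$ Hence $J^{1-i}Zq_i=[u,M]$, that is, $Zq_i=-J^iu$.

Now let $D_y\Theta=B\cdot\Theta$. The terms with the highest $y$-derivatives show that $\Theta=\Theta(U,q)$. By \eqref{DB}, $\Theta$ is equivariant and $Z_N\Theta=0$. By (a), all $Z_v$ annihilate $\Theta$. Suppose that $\Theta$ depends only on $q_1,\dots,q_i$. Since $J^i\fg_{-i}=\fm_0$, the fields $Z$ show that it does not depend on $q_i$. Descending induction completes the proof.

\medskip
\textbf{Step 3. The determining equation}. Put
$$\nabla_xY_\alpha=D_xY_\alpha-G^\gamma_{\beta\alpha}U^\beta_xY_\gamma,\qquad
\nabla_yY_\alpha=D_yY_\alpha-G^\gamma_{\alpha\beta}U^\beta_yY_\gamma .$$
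For any $\fg$-valued function $R$, equations \eqref{SA} and \eqref{SB} give
\begin{align}
\nabla_x(R,S_\alpha)&=(D^AR,S_\alpha)+(R,\bar F_{\beta\alpha})U^\beta_x,\label{nx}\\
\nabla_y(R,S_\alpha)&=(D^BR,S_\alpha)+(R,F_{\alpha\beta})U^\beta_y.\label{ny}
\end{align}
Under a variation $\eta^\alpha$ of $U^\alpha$, the variations of $A$ and $B$ are
$$D^A(\eta^\alpha A_\alpha)+\bar F_{\alpha\beta}\eta^\alpha U^\beta_x,\qquad D^B(\eta^\alpha B_\alpha)+F_{\alpha\beta}\eta^\alpha U^\beta_y .$$
Varying the part of \eqref{lax} free of $\lambda$ and using \eqref{MN}, \eqref{com}, we find
\begin{multline*}
S_\alpha\,\ell(\eta)^\alpha=D^BD^A(\eta^\alpha S_\alpha)+[M,[\eta^\alpha S_\alpha,N]]\\
+D^B(\bar F_{\alpha\beta}\eta^\alpha U^\beta_x)-D^A(F_{\alpha\beta}\eta^\alpha U^\beta_y).
\end{multline*}
Pair this with $R$, integrate by parts and use \eqref{nx}. We conclude that $Y_\alpha=(R,S_\alpha)$ is a cosymmetry if and only if
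\begin{equation}\label{det}
\nabla_x(D^BR,S_\alpha)-([N,[M,R]],S_\alpha)+(D^AR,F_{\alpha\beta})U^\beta_y=0 .
\end{equation}

\begin{lemma}
Every cosymmetry is a finite sum of cosymmetries homogeneous in the weight. Those of weight zero depend only on $U$. A nonzero cosymmetry of weight $k>0$ is a polynomial in the $x$-derivatives, has $x$-order exactly $k$, and contains no $y$-derivatives.
\end{lemma}

\textbf{Proof}. Let $Y$ have $x$-order $k\ge1$. Write $Y_\alpha=(\psi,S_\alpha)$ with $\psi\in\fm_0$, and put $R=\psi$ in \eqref{det}. Since $F_{\alpha\beta}\in\fl$, only the first term can contain $q_{k+1}$. Therefore $D^B\psi$ does not depend on $q_k$. For $\Theta=\partial\psi/\partial q_k\in\operatorname{End}\fm_0$ this means that $D_y\Theta=[\ad B,\Theta]$. By Lemma 3, $\Theta$ is constant.

Let $E$ be the vector field which multiplies each derivative of $U$ by its weight. It commutes with $\ell^*$, because \eqref{sys} is invariant under $x\to tx$, $y\to y/t$. It raises neither the $x$-order nor the $y$-order. We have just shown that $E-k$ lowers the $x$-order of a cosymmetry of $x$-order $k\geq1$. By Remark 2, $E+l$ lowers the $y$-order of a cosymmetry of $y$-order $l\geq1$. So $Y$ is annihilated by a product $\prod_{j=-l}^k(E-j)$, and is a sum of cosymmetries which are eigenvectors of $E$.

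Since $\Theta$ is constant, an eigenvector of $x$-order $k\ge1$ has weight $k$. Likewise, one of $y$-order $l\ge1$ has weight $-l$. The two cases exclude each other. Finally, a smooth homogeneous function of variables of positive weights is a polynomial.

\medskip
From now on $Y$ is a cosymmetry of weight $k\ge1$. By Lemma 4, Theorem 3 and Remark 2, it remains to find $\zeta\in\fc_k$ such that $Y$ and $Y^{k,\zeta}$ have the same term with $q_k$.

\medskip
\textbf{Step 4. An equivariant form of $Y$}. We show that $Y_\alpha=(R,S_\alpha)$ for an equivariant $\fg_0$-valued polynomial $R$ of weight $k$.

Suppose that $Y_\alpha=(R+\psi,S_\alpha)$, where $R$ is as required and $\psi\in\fm_0$ has no terms of degree less than $d$. For $d=1$ this holds with $R=0$. The part of degree $d$ in the coefficient of $U^\beta_y$ in \eqref{det} is
$$(\partial\psi^{(d)}_{;\beta},S_\alpha)+((D^AR)^{(d)},F_{\alpha\beta})=0 .$$
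Applying $\iota$, we get $(\psi^{(d)}_{;\beta},S_\alpha)=(P,F_{\alpha\beta})$, where $P=-\iota(D^AR)^{(d)}$ is equivariant. Define $\varphi\in\fm_0$ by $(\varphi,S_\alpha)=(\psi^{(d)}-P,S_\alpha)$. By \eqref{ny},
$$(\varphi_{;\beta},S_\alpha)=(\psi^{(d)}_{;\beta},S_\alpha)-(P,F_{\alpha\beta})=0 ,$$
so $\varphi$ is equivariant. Replace $R$ by $R+P+\varphi$ and $\psi$ by $\psi-\psi^{(d)}$. After $k$ such steps, $\psi=0$.

Now the coefficient of $U^\beta_y$ in \eqref{det} gives $(D^AR,F_{\alpha\beta})=0$. The elements of $\fh$ orthogonal to all values of $D^AR$ form an ideal of $\fh$, by equivariance. This ideal contains all $F_{\alpha\beta}(U)$, and hence all $B_\beta(U)$ by \eqref{rad}. Thus \eqref{det} splits into
\begin{equation}\label{split}
D^AR\perp\fh,\qquad \nabla_x(D^BR,S_\alpha)=([N,[M,R]],S_\alpha).
\end{equation}
The part of degree one of the first relation gives $R^{(1)}\perp\fh$.

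\medskip
\textbf{Step 5. A system of the first order}. The map
$$[N,\fg_1]\to\mathbb R^n,\qquad\chi\mapsto\{(\chi,S_\alpha)\},$$
is bijective. It is surjective because the vectors $[S_\alpha,N]\in\fg_{-1}$ are independent. Further, the family $[N,\Sigma]$ is $A$-parallel by \eqref{SA}. So is the family of those $X$ for which $[N,[N,X]]\in[N,\Sigma]$. The latter contains $M$, and hence $\fg_1$. Since $N$ is semisimple, it follows that $\dim[N,\fg_1]\le n$.

Define $\chi\in[N,\fg_1]$ by the condition that $r=\chi-D^BR$ is orthogonal to $\Sigma$. It is a polynomial in $q$ of weight $k-1$ with coefficients depending on $U$. We have $\chi\perp\bar F_{\alpha\beta}$ and $D^A\chi\in[N,\fg_1]$. Hence \eqref{nx} and \eqref{split} imply
\begin{equation}\label{d1}
D^A\chi=[N,[M,R]].
\end{equation}

Let $k\ge2$. By \eqref{com} and \eqref{d1}, $D^Ar=[M,[N,R]]-D^BD^AR$, which is orthogonal to $\fh$. So $D_x(r,u)=-(r,[A,u])$ for every $u\in\fh$. Here $[A,u]\in W=\Sigma\oplus\fh$ and $r\perp\Sigma$. Thus the functions $(r,u)$ satisfy a homogeneous linear system with coefficients linear in $q_1$. Their parts of lowest degree are therefore annihilated by $\partial$. As the weight $k-1$ is positive, all $(r,u)$ vanish. By \eqref{W}, $r\perp\fm_0$, so $r\in\fl_0$ and
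\begin{equation}\label{d2}
[M,\chi]=[M,D^BR].
\end{equation}

\medskip
\textbf{Step 6. Descent}. Let $R\in\fg_i$ be an equivariant polynomial of weight $j\ge2$, and let a polynomial $\chi(U,q)$ of weight $j-1$ satisfy \eqref{d1} and \eqref{d2}. We claim that there is an equivariant polynomial $R'\in\fg_{i+1}$ of weight $j-1$ with
\begin{equation}\label{desc}
\chi=[N,R'],\qquad D^AR'=[M,R].
\end{equation}

Start with $R'=0$, and suppose that $\chi-[N,R']$ has no terms of degree less than $d$, where $d\geq1$. Put $P=[M,R]-D^AR'$. By \eqref{d1}, $D^A(\chi-[N,R'])=[N,P]$. Taking the part of degree $d$ and applying $\iota$, we get
$$(\chi-[N,R'])^{(d)}=[N,\iota P^{(d)}].$$
Add $\iota P^{(d)}$ to $R'$ and repeat. In the end $\chi=[N,R']$ and $[N,P]=0$. Since $P$ is equivariant, (a) and (b) give $P=0$. This proves \eqref{desc}.

The pair $R'$, $\chi'=D^BR'$ obviously satisfies \eqref{d2}. It also satisfies \eqref{d1}, because by \eqref{com}, \eqref{d2} and \eqref{desc}
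$$D^AD^BR'=[M,[N,R']]-[[M,N],R']=[N,[M,R']].$$
So for $k\ge2$ we obtain equivariant polynomials $R_k=R,R_{k-1},\dots,R_1$, where $R_j\in\fg_{k-j}$ has weight $j$, such that
\begin{gather}
D^AR_{j-1}=JR_j\quad(2\le j\le k),\qquad Z_vR_j=[v,R_{j-1}]\quad(2\le j\le k-1),\label{seq}\\
D^AD^BR_1=[N,[M,R_1]].\label{bot}
\end{gather}
For $k=1$ we put $R_1=R$.

In both cases $R_1=\Lambda q_1$, where $\Lambda:\fm_0\to\fg_{k-1}$ is a constant $\fh$-equivariant linear map. Extend it to $W$ by $\Lambda\fh=0$, and put
$$\delta_0=-J\Lambda:W\to\fg_k,\qquad \delta_{-1}=-\Lambda J:\fg_{-1}\to\fg_{k-1}.$$
Then
\begin{equation}\label{del}
D^BR_1=\delta_{-1}N,\qquad \delta_0[M,v]=[M,\delta_{-1}v].
\end{equation}
In the next two steps we find $\zeta\in\fc_k$ such that $\delta_0=-\ad\zeta$ on $W$. We work in the Lie algebra $\fg+\eps\fg$, $\eps^2=0$, and put $\widetilde W=(1+\eps\delta_0)W$.

\medskip
\textbf{Step 7. The case $k\ge2$}. Equation \eqref{bot} says that
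$$\delta_{-1}[w,v]=[\delta_0w,v]+[w,\delta_{-1}v]$$
for $w=A_\alpha(U)$ and $v=N(U)$. For $w\in\fh$ this holds by equivariance. By (a), it holds for all $w\in W$ and $v\in\fg_{-1}$. Together with \eqref{del}, this means that $\widetilde W$, $\widetilde V=(1+\eps\delta_{-1})\fg_{-1}$ and $M$ satisfy \eqref{loc}. Lemma 1 gives spaces $\widetilde L_j$, which project onto $L_j=\fg_j$.

Let $I_j=\{X\in\fg:\eps X\in\widetilde L_j\}$. Then $I_{-1}=0$ and $[\fg_{\pm1},I_j]\subset I_{j\pm1}$. By (b), all $I_j$ vanish. So $\widetilde L_j$ is the graph of a linear map $\delta_j:\fg_j\to\fg$, $j\in\mathbb Z$. These maps extend the ones already defined, $\delta_1M=0$, and
$$\delta_{i+j}[X,X']=[\delta_iX,X']+[X,\delta_jX'],\qquad X\in\fg_i,\quad X'\in\fg_j .$$
The differences $\tau_j=\delta_{j+h}-\delta_j$ satisfy
$$\tau_{i+j}[X,X']=[\tau_iX,X']=[X,\tau_jX'].$$
Hence $\tau_{i+h}=\tau_i$, and the $\tau_i$ define an endomorphism of $\fg$ commuting with $\ad\fg$. It is a scalar, which we write as $\nu h$.

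The maps $\delta_j-\nu j$ depend only on $j$ modulo $h$ and define a derivation of $\fg$. Write it as $-\ad\zeta$. The equality $\delta_1M=0$ becomes $[\zeta,M]=\nu M$. Its two sides lie in $\fm$ and $\fl$, so $\nu=0$ and $\zeta\in\fl$. Since $\delta_{-1}\fg_{-1}\subset\fg_{k-1}$, (b) gives $\zeta\in\fl_k$. Since $\delta_0\fh=0$, the element $\zeta$ commutes with $\fh$, which contains all $A^\fl_\alpha(U)$ by \eqref{W}.

Finally, $Z_vR_1=\delta_{-1}v=[v,\zeta]$. By \eqref{seq}, the sequence $\zeta,R_1,\dots,R_{k-1}$ is a chain. Let $0<i<k$ and $u\in\fl_{-i}$. The field $Z$ of Lemma 3 annihilates $q_1,\dots,q_i$, so $[u,\zeta]=ZR_i=0$. Thus $\zeta\in\fc_k$.

\medskip
\textbf{Step 8. The case $k=1$}. Here \eqref{d2} is not yet available. By Step 5 and \eqref{del}, the function $\chi(U)\in[N,\fg_1]$ satisfies
\begin{equation}\label{one}
\chi_{,\alpha}=[A_\alpha,\chi]+[\delta_0A_\alpha,N],\qquad \chi-\delta_{-1}N\perp\Sigma .
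\end{equation}
For $\widetilde N=N+\eps\chi$, the first relation reads $\widetilde N_{,\alpha}=[(1+\eps\delta_0)A_\alpha,\widetilde N]$. Let $\widetilde L_0\subset\fg_0+\eps\fg_1$ be the subalgebra generated by $\widetilde W$. It projects onto $\fg_0$, and $I=\{X\in\fg_1:\eps X\in\widetilde L_0\}$ is a $\fg_0$-module. We show that $I=0$.

The algebra $\widetilde L_0$ acts by linear vector fields on the space $\fg_{-1}+\eps\fg_0$. Let $\mathcal I$ be the largest $\fh$-invariant space of polynomials on this space which vanish at all points $\widetilde N(U)$. For each $U$, the space $\widetilde W$ is spanned by $\fh$ and the vectors $(1+\eps\delta_0)A_\alpha(U)$. So the elements of $\widetilde W\mathcal I$ also vanish at the points $\widetilde N(U)$. They span an $\fh$-invariant space, because $[\fh,\widetilde W]\subset\widetilde W$. Hence $\mathcal I$ is $\widetilde L_0$-invariant.

The $\fh$-invariant polynomial $v+\eps w\mapsto(w-\delta_{-1}v,[M,v])$ belongs to $\mathcal I$ by \eqref{one}, since $[M,N]\in\Sigma$. Acting on it by $\eps X$, we get
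$$([X,N],[M,N])=0,\qquad X\in I .$$
The family of those $X'$ for which $[X',N]\perp[I,N]$ is $A$-parallel and contains $M$. By (a), $[I,N]\perp[\fg_1,N]$. Since $N$ is semisimple, the Killing form is nondegenerate on $[\fg_1,N]$. So $[I,N]=0$, and $I=0$ by (a) and (b).

Thus $\delta_0$ extends to a 1-cocycle $\fg_0\to\fg_1$. The fixed subalgebra of an automorphism of finite order is reductive and acts completely reducibly on $\fg_{\mathbb C}$ \cite{BM}. The module $\fg_1$ has no nonzero $\fg_0$-invariants: for an invariant $X$, the subspace $[X,\fg_{-1}]\subset\fg_0$ is orthogonal to $\fg_0$, and (b) applies. The cohomology of a reductive algebra with values in a finite-dimensional semisimple module without invariants vanishes \cite[Theorem 10]{HS}. Hence $\delta_0=-\ad\zeta$ on $W$ for some $\zeta\in\fg_1$, and $[\zeta,\fh]=0$.

It remains to prove that $[\zeta,M]=0$. By \eqref{one}, the function $\chi_0=\chi+[\zeta,N]\in[N,\fg_1]$ satisfies $D^A\chi_0=0$. By \eqref{one} and \eqref{del},
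$$(\chi,[M,N])=(\delta_{-1}N,[M,N])=-(\delta_0[M,N],N)=-([\zeta,N],[M,N]).$$
So the $A$-parallel family of those $X'$ for which $\chi_0\perp[X',N]$ contains $M$. As before, (a) gives $\chi_0=0$. Hence $\chi=-[\zeta,N]$ is orthogonal to $\fh$. So is $\delta_{-1}N$, because $R^{(1)}\perp\fh$. By \eqref{one} and \eqref{W}, $\chi-\delta_{-1}N\perp\fm_0$. Therefore
$$[M,[\zeta,N]]=-[M,\delta_{-1}N]=[\zeta,[M,N]],$$
that is, $[[M,\zeta],N]=0$. By (a) and (b), $[M,\zeta]=0$. Thus $\zeta\in\fc_1$.

\medskip
\textbf{Step 9. The leading term}. In both cases $JR_1=-\delta_0q_1=[\zeta,q_1]$. The part of degree one of \eqref{seq} is $JR_j^{(1)}=\partial R^{(1)}_{j-1}$. It follows that $J^kR^{(1)}=[\zeta,q_k]$, so the $\fm$-component of $R^{(1)}$ is $[\zeta,J^{-k}q_k]$. The $\fl$-component of $R^{(1)}$ is orthogonal to $\fm_0$ and to $\fh$, and hence to $\Sigma$. Therefore
$$Y_\alpha=\big([\zeta,J^{-k}q_k],S^\fm_\alpha\big)+\dots$$
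By \eqref{lead}, the cosymmetry $Y-Y^{k,\zeta}$ has weight $k$ and $x$-order less than $k$. By Lemma 4 it vanishes, and Theorem 4 is proved.

\end{document}
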